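\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title[A heat kernel proof of quantitative rigidity]{A Heat Kernel Proof of Quantitative Rigidity via the Regular Green Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} \textit{Huang, Luo and Zhou proved that, on a complete non-parabolic manifold with $\Ric\ge0$, the constant term $H_p$ of the Green function at its pole bounds the distance from geodesic balls to Euclidean balls. We give a short proof, in which the heat kernel maps the ball almost isometrically into a Hilbert space. The proof also improves their exponent, giving
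$\frac1R d_{\mathrm{GH}}(B_p(R),B_0^{\R^n}(R))\le C_n(H_pR^{n-2})^{\frac1{5n+2}}$.}

\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a complete, connected, non-parabolic Riemannian manifold with $n\ge3$ and $\Ric\ge0$. For a point $p\in M$ we write $r=d(p,\cdot)$, and we scale the minimal positive Green function so that
\[
 -\Delta G(p,\cdot)=(n-2)\sigma_{n-1}\delta_p,\qquad \sigma_{n-1}=|\mathbb S^{n-1}|.
\]
Thus $G(p,\cdot)=r^{2-n}$ on $\R^n$.

The behaviour of $G$ at the pole can determine the whole manifold. Using a monotonicity formula for $b=G^{1/(2-n)}$, Colding \cite{Col12} showed that $M^3$ is Euclidean when $|\nabla b|^2$ is $C^2$ across $p$. Huang and Xiong \cite{HX26} extended this to odd dimensions, under curvature conditions at $p$ which produce an expansion
\begin{equation}\label{eq:expansion}
 G(p,\cdot)=r^{2-n}+H_p+O_1(r).
\end{equation}
The last term has size $O(r)$ and bounded gradient. In their argument, regularity forces $H_p=0$, and this forces $M=\R^n$. Huang, Luo and Zhou \cite[Theorem 1.1]{HLZ26} then proved that \eqref{eq:expansion} implies, for all $n\ge3$ and $R>0$,
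\begin{equation}\label{eq:HLZ}
 \frac1R d_{\mathrm{GH}}\bigl(B_p(R),B_0^{\R^n}(R)\bigr)\le C_n\bigl(H_pR^{n-2}\bigr)^{\alpha_n},
 \qquad \alpha_n=\frac1{88(n+1)(4n+1)},
\end{equation}
where $d_{\mathrm{GH}}$ is the pointed Gromov--Hausdorff distance.

They first bound the volume defect by $H_pR^{n-2}$. Together with Colding's volume stability theorem \cite{Col97}, this gives closeness without a rate. To obtain the rate, they express $H_p$ through Colding's monotonicity formula, estimate $b^2/2$ and its first two derivatives, and carry out the cone construction of Cheeger and Colding \cite{CC96} with explicit exponents.

We give a proof that needs no Hessian estimate, segment inequality or cone construction. Curvature enters only through the Laplacian and volume comparison theorems.

\begin{theorem}[Quantitative rigidity]\label{main}
Let $(M^n,g)$, $n\ge3$, be complete and non-parabolic with $\Ric\ge0$. Suppose that
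\[
 H_p:=\liminf_{x\to p}\bigl(G(p,x)-r(x)^{2-n}\bigr)<\infty,
\]
as is the case under \eqref{eq:expansion}. Then $H_p\ge0$, and for all $R>0$,
\begin{equation}\label{eq:main}
 \frac1R d_{\mathrm{GH}}\bigl(B_p(R),B_0^{\R^n}(R)\bigr)\le C_n\min\bigl\{1,H_pR^{n-2}\bigr\}^{\beta_n},
 \qquad \beta_n=\frac1{5n+2},
\end{equation}
where $C_n$ depends only on $n$.
\end{theorem}

Since $\alpha_n<\beta_n$, we have $\min\{1,a\}^{\beta_n}\le a^{\alpha_n}$ for all $a\ge0$. So \eqref{eq:main} contains \eqref{eq:HLZ}.

The proof compares the heat kernel $K_t(x,y)$ with the Gaussian
\[
 E_t(x,y)=(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}.
\]
The remainder $K_t-E_t$ is non-negative, and $H_p$ bounds its time integral at $(p,p)$. Because the remainder is a supersolution in each variable, it is then small on average over all pairs of points near $p$. For small $H_p$ and a suitable large $t$, we therefore have, after averaging,
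\[
 2t(4\pi t)^{n/2}K_t(x,y)\approx 2t\,e^{-d(x,y)^2/4t}\approx 2t-\tfrac12d(x,y)^2 .
\]
By the semigroup law, the left side is an inner product in $L^2(M)$. Hence $B_p(1)$ is almost isometric to a subset of a Hilbert space. In a Hilbert space, moving two points halfway to $p$ halves their distance. Repeating this step down to the tangent space shows that $\exp_p$ almost preserves distances between minimizing vectors.

Several ingredients are borrowed. The inequality $K_t\ge E_t$, and the subsolution argument behind it, are due to Cheeger and Yau \cite{CY81}. Passing from positive definite Gaussians to a Hilbert embedding by letting $t\to\infty$ is Schoenberg's idea \cite{Sch38}. It was used in \cite{FLH15,JHSLH15} to show that a complete manifold whose Gaussians are all positive definite is Euclidean. Our map is an averaged form of the heat kernel embedding of B\'erard, Besson and Gallot \cite{BBG94}, taken at a large time instead of a small one. From \cite{HLZ26} we keep the use of Fatou's lemma at the pole, the volume defect bound (which we prove differently), and the summation over scales, for which see also \cite{Col12,CM14}.

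The closest earlier heat kernel argument we know is that of Carron and Tewodrose \cite{CT22}. They show that an almost Euclidean heat kernel forces almost Euclidean balls, and deduce Colding's stability theorem. Their proof uses harmonic functions of linear growth and an argument by contradiction, and it gives no rate. Ours relies on the decay of $H_pR^{n-2}$ as $R\to0$, so it does not reprove their theorem or Colding's. We do not claim that $\beta_n$ is optimal.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} lists the textbook facts we use and proves the heat kernel comparison. Section~\ref{sec:defect} bounds the remainder at $(p,p)$ and the volume defect by $H_p$. Section~\ref{sec:embedding} constructs the map into Hilbert space, and Section~\ref{sec:proof} deduces Theorem~\ref{main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations}
Positive constants $c_n$, $C_n$, and those implicit in $O(\cdot)$ below, depend only on $n$. Balls are closed and carry the restricted distance. We identify $T_pM$ with $\R^n$, whose unit ball $B_0(1)$ has volume $\omega_n$.

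A correspondence between two compact metric spaces is a subset of their product that projects onto both factors. Its distortion is the supremum of $|d(x,y)-d(x',y')|$ over its elements $(x,x')$, $(y,y')$. If it contains the pair of base points, its distortion is an upper bound for $d_{\mathrm{GH}}$.

The set of minimizing vectors
\[
 U=\{v\in T_pM:\ d(p,\exp_pv)=|v|\}
\]
is closed and star-shaped, and $\exp_p$ maps $U_1:=U\cap B_0(1)$ onto $B_p(1)$. Replacing $g$ by $s^{-2}g$ leaves $U$ and $\exp_p$ unchanged, and multiplies $G$, $r^{2-n}$ and $H_p$ by $s^{n-2}$.

\subsection*{Comparison theorems}
We use the following consequences of $\Ric\ge0$; see \cite[Chapter 7]{Pet16}.

\emph{Volume comparison.} Let $j$ be the Jacobian of $\exp_p$ on $U$, extended by zero outside $U$. For Borel functions $\phi\ge0$,
\begin{equation}\label{eq:Bishop}
 \int_M\phi(r)\dd V=\int_{\R^n}\phi(|v|)\,j(v)\dd v,\qquad 0\le j\le1 .
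\end{equation}
The same holds at any other base point. Moreover, $s^{-n}\Vol B_x(s)$ is non-increasing in $s$.

\emph{Laplacian comparison, in the support sense of Calabi} \cite{Cal58}. Given $x_0,y\in M$ and $\eta>0$, there is a smooth function $f\ge d(\cdot,y)^2$ near $x_0$ such that
\begin{equation}\label{eq:Calabi}
 f=d(\cdot,y)^2,\qquad |\nabla f|^2=4f,\qquad \Delta f\le 2n+\eta\qquad\text{at }x_0 .
\end{equation}

\subsection*{Remainder term of the heat kernel comparison}
For the following facts, see \cite[Chapters 7 and 13]{Gri09}. The minimal heat kernel $K_t(x,y)$ is smooth, positive and symmetric, and
\[
 \int_MK_t(x,z)\dd V(z)\le1,\qquad \int_MK_s(x,z)K_t(z,y)\dd V(z)=K_{s+t}(x,y).
\]
For bounded continuous $u_0$, the function $\int_MK_s(x,z)u_0(z)\dd V(z)$ solves the heat equation and extends continuously to $s=0$ with value $u_0$. Finally,
\begin{equation}\label{eq:Green}
 G(p,x)=(n-2)\sigma_{n-1}\int_0^\infty K_t(p,x)\dd t .
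\end{equation}
Put
\[
 e_t(a)=(4\pi t)^{-n/2}e^{-a^2/4t},\qquad E_t(x,y)=e_t(d(x,y)),\qquad D_t=K_t-E_t .
\]
We include a proof of the Cheeger--Yau comparison in the form we need.

\begin{lemma}\label{lem:comparison}
For all $s,t>0$ and $x,y\in M$,
\begin{equation}\label{eq:sub}
 \int_MK_s(x,z)E_t(z,y)\dd V(z)\ge E_{s+t}(x,y).
\end{equation}
Consequently $D_t\ge0$, and
\begin{equation}\label{eq:super}
 \int_MK_s(x,z)D_t(z,y)\dd V(z)\le D_{s+t}(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and $t$, and let $u(x,s)\ge0$ be the left side of \eqref{eq:sub}. If \eqref{eq:sub} fails, then for some $\lambda>0$ the function $E_{s+t}(x,y)-u(x,s)-\lambda s$ is positive somewhere. It vanishes at $s=0$, and its first term tends to zero as $(x,s)\to\infty$. So it has a maximum at a point $(x_0,s_0)$ with $s_0>0$. This point remains a local maximum when we replace $d(\cdot,y)^2$ in the first term by the function $f$ of \eqref{eq:Calabi}. Applying $\partial_s-\Delta$ there gives
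\[
 0\le E_{s_0+t}(x_0,y)\,\frac{\Delta f(x_0)-2n}{4(s_0+t)}-\lambda\le\frac{e_t(0)}{4t}\,\eta-\lambda ,
\]
which is false for small $\eta$. This proves \eqref{eq:sub}. Subtracting it from the semigroup law gives \eqref{eq:super}.

Both $K_s(x,\cdot)$ and, by \eqref{eq:Bishop}, $E_t(\cdot,y)$ have integral at most one. Splitting the integral in \eqref{eq:sub} over $B_y(\kappa)$ and its complement, we get
\[
 E_{s+t}(x,y)\le\sup_{B_y(\kappa)}K_s(x,\cdot)+e_t(\kappa).
\]
Letting $t\to0$ and then $\kappa\to0$ gives $E_s\le K_s$.
\end{proof}

\section{Diagonal and Volume Defect Estimates via $H_p$}\label{sec:defect}

From now on, $M$ and $p$ are as in Theorem~\ref{main}. The next lemma is the only place where the Green function is used.

\begin{lemma}\label{lem:diagonal}
We have
\[
 0\le (n-2)\sigma_{n-1}\int_0^\infty D_t(p,p)\dd t\le H_p .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Green} and its Euclidean case, for $x\ne p$,
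\[
 G(p,x)-r(x)^{2-n}=(n-2)\sigma_{n-1}\int_0^\infty D_t(p,x)\dd t .
\]
The integrand is non-negative and continuous in $x$. Let $x\to p$ and apply Fatou's lemma.
\end{proof}

The following estimate appears, with an explicit constant, in \cite[Section 3]{HLZ26}. Here it comes from expanding a square.

\begin{proposition}\label{prop:volume}
We have
\[
 \omega_n-\Vol B_p(1)=\int_{B_0(1)}(1-j)\dd v\le C_nH_p .
\]
\end{proposition}

\begin{proof}
The equality is \eqref{eq:Bishop}. Expand $D_t^2=K_t^2-2K_tE_t+E_t^2$, and apply the semigroup law, \eqref{eq:sub} and \eqref{eq:Bishop} to the three terms in turn:
\[
 0\le\int_MD_t(p,\cdot)^2\dd V\le K_{2t}(p,p)-2e_{2t}(0)+\int_{\R^n}e_t(|v|)^2j(v)\dd v .
\]
Since $\int_{\R^n}e_t(|v|)^2\dd v=e_{2t}(0)$, this says that
\[
 \int_{\R^n}e_t(|v|)^2\bigl(1-j(v)\bigr)\dd v\le D_{2t}(p,p).
\]
Now $1-j\ge0$ everywhere, and $e_t(|v|)\ge c_n$ for $|v|\le1$ and $1\le t\le2$. Integrate over $t\in[1,2]$ and use Lemma~\ref{lem:diagonal}.
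\end{proof}

\begin{corollary}\label{cor:noncollapse}
There is $\eps_n\in(0,1)$, depending only on $n$, such that $H_p\le\eps_n$ implies $\Vol B_x(\rho)\ge c_n\rho^n$ for all $x\in B_p(1)$ and $0<\rho\le1$.
\end{corollary}

\begin{proof}
Choose $\eps_n$ so that Proposition~\ref{prop:volume} gives $\Vol B_p(1)\ge\omega_n/2$. By volume comparison, $\Vol B_x(\rho)\ge(\rho/2)^n\Vol B_x(2)\ge(\rho/2)^n\Vol B_p(1)$.
\end{proof}

\section{Quantitative Hilbert Embedding via the Heat Kernel}\label{sec:embedding}

This section proves the following statement, with $\eps_n$ as in Corollary~\ref{cor:noncollapse}.

\begin{theorem}\label{thm:embedding}
Let $0<\eps\le\eps_n$ and suppose that $H_p\le\eps$. Then there is a map $\Phi:B_p(1)\to L^2(M)$ such that
\begin{equation}\label{eq:embedding}
 \bigl|\,\|\Phi(x)-\Phi(y)\|^2-d(x,y)^2\bigr|\le C_n\eps^{2\beta_n}\qquad\text{for all }x,y\in B_p(1).
\end{equation}
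\end{theorem}

We first carry the bound of Lemma~\ref{lem:diagonal} off the diagonal.

\begin{lemma}\label{lem:offdiagonal}
The function $I(t)=\int_{B_p(2)}\int_{B_p(2)}D_t(a,b)\dd V(a)\dd V(b)$ satisfies
\[
 \int_0^\infty I(t)\dd t\le C_nH_p .
\]
\end{lemma}

\begin{proof}
On $B_p(2)$ we have $K_1(p,\cdot)\ge E_1(p,\cdot)\ge e_1(2)$. Since $D_t$ is symmetric and non-negative, applying \eqref{eq:super} once in each variable gives
\[
 e_1(2)^2I(t)\le\int_M\int_MK_1(p,a)D_t(a,b)K_1(p,b)\dd V(a)\dd V(b)\le D_{t+2}(p,p).
\]
Integrate in $t$ and use Lemma~\ref{lem:diagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Put $\rho=\eps^{2\beta_n}<1$, so that $\eps=\rho^{1+5n/2}$. By Lemma~\ref{lem:offdiagonal}, there is a time $t\in[1/\rho,2/\rho]$ with $I(t)\le C_n\eps\rho$. Define
\[
 \Phi(x)=\sqrt{2t}\,(4\pi t)^{n/4}\fint_{B_x(\rho)}K_{t/2}(a,\cdot)\dd V(a).
\]
By Tonelli's theorem and the semigroup law, $\Phi(x)\in L^2(M)$ and
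\[
 \langle\Phi(x),\Phi(y)\rangle=\fint_{B_x(\rho)}\fint_{B_y(\rho)}\Bigl(2t\,e^{-d(a,b)^2/4t}+2t(4\pi t)^{n/2}D_t(a,b)\Bigr)\dd V(b)\dd V(a).
\]
Both balls lie in $B_p(2)$. By Corollary~\ref{cor:noncollapse}, the average of the second term lies between $0$ and
\[
 C_nt^{1+n/2}\rho^{-2n}I(t)\le C_n\eps\rho^{-5n/2}=C_n\rho .
\]
In the first term, $d(a,b)\le4$ and $|d(a,b)-d(x,y)|\le2\rho$. Taylor's formula gives
\[
 2t\,e^{-d(a,b)^2/4t}=2t-\tfrac12d(a,b)^2+O(1/t)=2t-\tfrac12d(x,y)^2+O(\rho).
\]
Thus $\langle\Phi(x),\Phi(y)\rangle=2t-\frac12d(x,y)^2+O(\rho)$ for all $x,y\in B_p(1)$, including $x=y$. When we expand $\|\Phi(x)-\Phi(y)\|^2$, the terms $2t$ cancel and \eqref{eq:embedding} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proposition}\label{prop:exp}
Let $0<\eps\le\eps_n$ and suppose that $H_p\le\eps$. Then
\[
 \bigl|\,d(\exp_pv,\exp_pw)-|v-w|\,\bigr|\le C_n\eps^{\beta_n}\qquad\text{for all }v,w\in U_1 .
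\]
\end{proposition}

\begin{proof}
For $0<s\le1$, put
\[
 \ell(s)=s^{-1}d\bigl(\exp_p(sv),\exp_p(sw)\bigr).
\]
The differential of $\exp_p$ at the origin is the identity, so $\ell(s)\to|v-w|$ as $s\to0$.

\smallskip
\noindent\textbf{Step 1. One scale.}
Take $\Phi$ from Theorem~\ref{thm:embedding} and translate it so that $\Phi(p)=0$. Let $x=\exp_pv$ and $x'=\exp_p(v/2)$, and define $y,y'$ from $w$ in the same way. Since $v\in U$, we have $d(p,x')=d(x',x)=\frac12d(p,x)$. By the parallelogram law and \eqref{eq:embedding},
\[
 \|2\Phi(x')-\Phi(x)\|^2=2\|\Phi(x')\|^2+2\|\Phi(x')-\Phi(x)\|^2-\|\Phi(x)\|^2\le C_n\eps^{2\beta_n}.
\]
The same holds for $y,y'$. The triangle inequality now gives
\[
 2\|\Phi(x')-\Phi(y')\|=\|\Phi(x)-\Phi(y)\|+O(\eps^{\beta_n}).
\]
By \eqref{eq:embedding} and $|\sqrt A-\sqrt B|\le\sqrt{|A-B|}$, the map $\Phi$ changes distances by at most $C_n\eps^{\beta_n}$. Hence
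\[
 |\ell(1/2)-\ell(1)|=|2d(x',y')-d(x,y)|\le C_n\eps^{\beta_n}.
\]

\noindent\textbf{Step 2. All scales.}
For $0<s\le1$, apply Step 1 to the metric $s^{-2}g$ and the vectors $sv,sw$, with $\eps s^{n-2}$ in place of $\eps$. These vectors are minimizing and have length at most one in the new metric. We obtain $|\ell(s/2)-\ell(s)|\le C_n(\eps s^{n-2})^{\beta_n}$. Summing over $s=2^{-k}$ and using $n\ge3$,
\[
 \bigl|\,\ell(1)-|v-w|\,\bigr|\le C_n\eps^{\beta_n}\sum_{k=0}^\infty2^{-k(n-2)\beta_n}\le C_n\eps^{\beta_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:diagonal} gives $H_p\ge0$. By scaling we may take $R=1$. The left side of \eqref{eq:main} is at most $2$, which settles the case $H_p\ge\eps_n$. Otherwise, fix $\eps$ with $H_p<\eps\le\eps_n$.

Let $v_0\in B_0(1)$ be a point farthest from $U_1$, and let $\kappa$ be its distance from $U_1$. Since $0\in U_1$, we have $\kappa\le1$. The open ball of radius $\kappa/2$ about $(1-\kappa/2)v_0$ lies in $B_0(1)\setminus U$, where $j=0$. So Proposition~\ref{prop:volume} gives $\omega_n(\kappa/2)^n\le C_n\eps$, that is, $\kappa\le C_n\eps^{1/n}$.

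The set
\[
 \bigl\{(\exp_pv,\,v'):\ v\in U_1,\ v'\in B_0(1),\ |v-v'|\le\kappa\bigr\}
\]
is a correspondence between $B_p(1)$ and $B_0(1)$, and it contains $(p,0)$. By Proposition~\ref{prop:exp}, its distortion is at most $C_n\eps^{\beta_n}+2\kappa$. As $\beta_n<1/n$, we conclude that
\[
 d_{\mathrm{GH}}\bigl(B_p(1),B_0(1)\bigr)\le C_n\eps^{\beta_n}.
\]
Letting $\eps$ decrease to $H_p$ completes the proof.
\end{proof}

\end{document}
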